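\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regular concordance without decomposable cobordism]{Regular Lagrangian concordance without decomposable cobordism, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 2$ we construct two Lagrangian fillable Legendrian spheres in $\RR^{2n+1}$ that are joined by a regular Lagrangian concordance but by no decomposable cobordism, whatever its topology or Maslov class. Isotopies, births and Legendrian ambient surgeries therefore do not generate the relation of regular cobordism. For $n=1$ we show that there is no decomposable concordance at all from the trefoil to the Whitehead double of a knot with two inequivalent augmentations. This applies to the regularly concordant pair considered by Cornwell, Ng and Sivek.
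\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider closed Legendrian submanifolds of the standard contact space $\RR^{2n+1}$, viewed as the complement of a point in $S^{2n+1}$, and exact Lagrangian cobordisms between them in the symplectisation. A cobordism \emph{from} $\Lambda_-$ \emph{to} $\Lambda_+$ has $\Lambda_-$ as its negative end. It is a \emph{concordance} if it is a cylinder, and a \emph{filling} if $\Lambda_-=\emptyset$. The standard Legendrian unknot is denoted by $U$.

There are two general ways of building such cobordisms. The first is to stack \emph{elementary} cobordisms: traces of Legendrian isotopies, births of a split copy of $U$, and the Lagrangian handles associated with Legendrian ambient $k$-surgeries for $0\le k\le n-1$ \cite{EHK,DR}. The result is called \emph{decomposable}. The second is Weinstein handle calculus. Following Eliashberg, Ganatra and Lazarev \cite{EGL}, a cobordism is \emph{regular} if it is tangent to the Liouville vector field of a Weinstein structure homotopic to the trivial one.

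Decomposable cobordisms are regular (see \cite{CET}), and it is natural to ask for the converse. This question is raised in \cite{DRG1,Br}, and Breen \cite{Br} singles out its form for the ends.

\medskip
\noindent\textbf{Question.} \emph{If there is a regular cobordism from $\Lambda_-$ to $\Lambda_+$, must there be a decomposable one?}
\medskip

Several kinds of non-decomposable cobordism are known. Lagrangian caps \cite{EM} are not regular. Dimitroglou Rizell and Golovko found non-regular concordances between stabilised knots \cite{DRG1} and, by taking Whitehead doubles, between fillable knots \cite{DRG2}. Further examples appear in \cite{GK,Go,Gu}.

Among regular cobordisms the main candidate has been the Whitehead double of a concordance from $U$ to the Legendrian knot $m(9_{46})$. Cornwell, Ng and Sivek \cite[Section 3]{CNS} conjectured that it is not decomposable, and Breen \cite{Br} showed that it is regular. Casals \cite{Ca} recently proved the conjecture, together with its analogue for the two-copy, by showing that decomposable concordances of links in $\RR^3$ induce closed immersions. Those two statements concern specified concordances in the case $n=1$. For $n\ge2$ we know of no earlier example of a regular cobordism that fails to be decomposable.

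\subsection{Results}
We answer the Question in the negative in every dimension.

\subsubsection{Legendrian spheres of dimension at least two}

\begin{thm}\label{thm:high}
For every $n\ge 2$ there are Legendrian spheres $\Lambda_-,\Lambda_+\subset\RR^{2n+1}$ such that
\begin{enumerate}
\item both $\Lambda_-$ and $\Lambda_+$ have decomposable fillings;
\item there is a regular Lagrangian concordance from $\Lambda_-$ to $\Lambda_+$;
\item there is no decomposable cobordism from $\Lambda_-$ to $\Lambda_+$.
\end{enumerate}
\end{thm}

Part (3) makes no assumption on the topology, orientability or Maslov class of the cobordism. The sphere $\Lambda_+$ consists of two parallel copies of $U$ joined by a $0$-surgery, and $\Lambda_-$ is the same satellite of a loose sphere. Passing to a satellite in order to obtain fillable ends from a flexible concordance is an idea from \cite{DRG2}.

\subsubsection{Whitehead doubles of knots}
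Let $\Wh(K)$ be the Legendrian Whitehead double of a knot $K\subset\RR^3$, as in \cite{CNS}. The knot $T=\Wh(U)$ is the right-handed trefoil with $\tb=1$.

\begin{thm}\label{thm:knot}
Let $K$ be a Legendrian knot of rotation number zero having two graded augmentations, with values in a field of characteristic two, that are not homotopic. Then there is no decomposable concordance from $T$ to $\Wh(K)$.
\end{thm}

The two disc fillings of $m(9_{46})$ induce non-homotopic augmentations \cite{Ek2}, and there is a regular concordance from $T$ to $\Wh(m(9_{46}))$ \cite[Corollary 1.12]{Br}. Both knots have $\tb=1$, so an orientable decomposable cobordism between them would be a concordance. We obtain the following strengthening of the Cornwell--Ng--Sivek conjecture.

\begin{cor}
There is a regular concordance, but no orientable decomposable cobordism, from $T$ to $\Wh(m(9_{46}))$.
\end{cor}

\subsubsection{The obstruction}
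By the surgery formula of \cite{DR}, an elementary cobordism either leaves the set of augmentation classes unchanged or cuts it down by one equation. Thus the augmentations of the negative end form a closed subset of those of the positive end (Proposition \ref{prop:closed}). This is a version, for cobordisms of any dimension and topology, of the principle used in \cite{Ca}. The main work is to contradict it for \emph{every} possible cobordism between the given ends, with no knowledge of the map that it induces.

\begin{rmk}
Our arguments say nothing about whether regular \emph{fillings} are decomposable, and for $n=1$ they do not exclude non-orientable cobordisms. It is suggested in \cite{CNS} that their conjecture holds for every non-trivial Lagrangian slice companion. We prove this only for companions with two inequivalent augmentations.
\end{rmk}

\section{Background}

Write $\FF=\ZZ/2$. All coefficient rings are commutative unital $\FF$-algebras.

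\subsection{Augmentations}
Let $\Lambda$ be a chord generic Legendrian with a Maslov potential. Its Chekanov--Eliashberg algebra $(\cA(\Lambda),\partial)$ is the free $\ZZ$-graded unital $\FF$-algebra on the Reeb chords. The differential strictly decreases the action $\ell$, and the stable tame isomorphism class is a Legendrian isotopy invariant \cite{Ch,EES}.

An \emph{augmentation} is a unital DGA morphism $\ve\colon\cA(\Lambda)\to R$, with $R$ in degree zero. Two augmentations are \emph{homotopic} if $\ve-\ve'=H\circ\partial$, where $H$ vanishes outside degree $-1$ and satisfies
\[H(ab)=H(a)\ve'(b)+\ve(a)H(b).\]
We use the following standard facts; see \cite{Ka,NRSSZ}.
\begin{itemize}
\item Homotopy is an equivalence relation. Homotopic augmentations agree on cycles and have isomorphic linearised homologies $LCH_*^\ve$.
\item Given $\ve$ and arbitrary values of $H$ on the chords of degree $-1$, the formula $\ve'=\ve+H\circ\partial$ defines an augmentation by induction on the action.
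\item The set $\cX_\Lambda(R)$ of homotopy classes is a functor of $R$. Homotopy equivalences of DGAs, and in particular stable tame isomorphisms, induce natural bijections that preserve linearised homology.
\end{itemize}

If $\Lambda=\Lambda_1\sqcup\Lambda_2$, a chord has \emph{type $ij$} when it ends on $\Lambda_i$ and starts on $\Lambda_j$. It is \emph{pure} if $i=j$ and \emph{mixed} otherwise. The words in the differential of a chord of type $ij$ are \emph{composable}: their letters have types $ii_1,i_1i_2,\dots,i_mj$, and the empty word occurs only if $i=j$.

\subsection{The effect of a surgery}

\begin{thm}[{\cite[Theorem 1.1 and Sections 4.6, 5.5]{DR}}]\label{thm:DR}
Let $\Lambda_S$ be obtained from $\Lambda$ by a Legendrian ambient $k$-surgery. After a Legendrian isotopy, which is unnecessary when the surgery disc meets no Reeb chords of its union with $\Lambda$, and for a sufficiently small handle, the chords of $\Lambda_S$ are those of $\Lambda$ together with one arbitrarily short chord $c_S$ of degree $n-k-1$. The cobordism induces a surjective DGA morphism $\Phi\colon\cA(\Lambda_S)\to\cA(\Lambda)$ with
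\[\ker\Phi=\langle c_S\rangle\ \text{ if } k<n-1,\qquad \ker\Phi=\langle c_S-1\rangle\ \text{ if } k=n-1.\]
For every other chord $a$, the difference $\Phi(a)-a$ is a polynomial in chords shorter than $a$.
\end{thm}

Here the gradings come from a Maslov potential on the cobordism. Note that $c_S$ is a cycle: $\partial c_S$ is a constant for reasons of action, and it lies in $\ker\Phi$.

\subsection{Duality and fillings}
For an augmentation with values in $\FF$ there is an exact sequence \cite{EESa}
\begin{equation}\label{eq:dual}
\cdots\to H_{k+1}(\Lambda)\to LCH^{n-k-1}_\ve\to LCH^\ve_k\to H_k(\Lambda)\to\cdots .
\end{equation}
For a link in $\RR^3$ with $m$ components we need a more explicit form, valid over any field $\Bbbk\supset\FF$. By the duality and the exact triangle for $\operatorname{Hom}_\pm(\ve,\ve)$ in \cite[Section 5]{NRSSZ}, there is an exact sequence
\begin{equation}\label{eq:dual1}
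0\to LCH^{-1}_\ve\to LCH_1^\ve\to\Bbbk^m\xrightarrow{\ \delta\ }LCH^0_\ve .
\end{equation}
Here $\delta(\lambda_1,\dots,\lambda_m)$ is represented by the cochain sending a chord $b$ of type $ij$ to $(\lambda_i-\lambda_j)\ve(b)$. In particular $LCH_1^\ve\ne0$ for a knot.

An exact filling $L$ induces an augmentation $\ve_L$ to $\FF$, graded modulo the Maslov number of $L$, and
\begin{equation}\label{eq:seidel}
LCH^k_{\ve_L}\cong H_{n-k}(L;\FF)
\end{equation}
with the same grading convention \cite{DR2}.

\subsection{The two-copy}
Let $K$ be a Legendrian sphere with vanishing Maslov class, and identify a neighbourhood of it with a neighbourhood of the zero section of $J^1S^n$. Fix a positive Morse function $f$ with two critical points and a small $\eta>0$. The \emph{two-copy} is $K^{(2)}=K_1\sqcup K_2$, where $K_1=j^1(\eta f)$ and $K_2=K$. We take the Maslov potential of $K_1$ to be one greater than that of $K_2$.

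Each chord $a$ of $K$ gives four chords $a^{ij}$ of type $ij$, with actions tending to $\ell(a)$ as $\eta\to0$. The only other chords are two short ones of type $12$, namely $y$ at the minimum of $f$ and $x$ at its maximum. The degrees are
\begin{equation}\label{eq:deg}
|a^{ij}|=|a|+j-i,\qquad |y|=0,\qquad |x|=n.
\end{equation}
The chord $y$ is the shortest, and it is a cycle.

When $n=1$ the differential is computed in \cite[Section 4]{NRSSZ}. With $A=(a^{ij})$ and $Y=\left(\begin{smallmatrix}0&y\\0&0\end{smallmatrix}\right)$, one has $\partial x=0$ and
\begin{equation}\label{eq:copy}
\partial A=\Theta(\partial a)+YA+AY+O(x).
\end{equation}
Here $\Theta$ replaces every chord of $K$ by its matrix. The entries of $O(x)$ are sums of words that contain $x$ and otherwise involve only chords $b^{ij}$ with $\ell(b)<\ell(a)$.

\begin{lem}\label{lem:fill}
The link $K^{(2)}$ has a decomposable filling diffeomorphic to $S^n\times[0,1]$, whose Maslov potential restricts to the one above. In particular, $K^{(2)}$ has an augmentation to $\FF$.
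\end{lem}

\begin{proof}
Let $D\subset K$ be the complement of a small open ball. Over $D$, take two thin parallel sheets that meet in a cusp edge along $\partial D$. Shrinking $D$ within itself shows that this Legendrian sphere is isotopic to $U$. An ambient $(n-1)$-surgery on the cusp edge, with surgery disc $K\setminus\operatorname{int}D$, turns it into $K^{(2)}$. The potentials of two sheets meeting in a cusp differ by one.
\end{proof}

\section{Augmentations and decomposable cobordisms}

\begin{prop}\label{prop:closed}
A decomposable cobordism from $\Lambda_-$ to $\Lambda_+$ that carries a Maslov potential induces a natural transformation $\varphi\colon\cX_{\Lambda_-}\to\cX_{\Lambda_+}$ with the following properties.
\begin{enumerate}
\item $\varphi$ is injective for every ring $R$.
\item Let $R\subset R'$ be a subring and $\alpha\in\cX_{\Lambda_+}(R)$. If $\alpha$ lies in the image of $\varphi$ over $R'$, then it lies in the image of $\varphi$ over $R$.
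\end{enumerate}
\end{prop}

\begin{proof}
The two properties together are preserved by composition, so it suffices to treat elementary cobordisms. An isotopy induces a natural bijection.

For a birth, or a surgery with $k<n-1$, we have $\cA(\Lambda_-)=\cA(\Lambda_+)/\langle c\rangle$ with $c$ a chord of positive degree. Every augmentation and every homotopy vanishes on $\langle c\rangle$, so $\varphi$ is again a bijection.

For a surgery with $k=n-1$ we have $\cA(\Lambda_-)=\cA(\Lambda_+)/\langle c-1\rangle$, with $c$ a cycle of degree zero. The image of $\varphi$ consists of the classes with $\alpha(c)=1$, which proves (2). Let $H$ be a homotopy between two augmentations sending $c$ to $1$. Then $H(c-1)=0$ for degree reasons. By the derivation rule $H$ vanishes on $\langle c-1\rangle$, so it descends to the quotient. This proves (1).
\end{proof}

For $n=1$ the maps used here are the cobordism maps of the elementary pieces. By the functoriality proved in \cite{EHK}, the transformation $\varphi$ of a cobordism $\Sigma$ therefore sends $\ve_L$ to $\ve_{L\cup\Sigma}$ for each graded filling $L$ of $\Lambda_-$.

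\section{Legendrian spheres of dimension at least two}

Throughout this section $n\ge2$.

\subsection{A loose sphere and its two-copy}

\begin{lem}\label{lem:loose}
There is a loose Legendrian sphere $K\subset\RR^{2n+1}$, formally isotopic to $U$, with a chord $c$ that is shorter than all the others and satisfies $\partial c=1$.
\end{lem}

\begin{proof}
The front of $U$ consists of two sheets over a disc $D^n$, meeting in a cusp edge over $\partial D^n$. Deform the lower sheet away from the cusp edge, and let $h$ be the resulting height difference. We require that, in the interior, $h$ is Morse, has $0$ as a regular value, and that $N=\{h\le0\}$ is diffeomorphic to $S^1\times D^{n-1}$. This is the stabilisation along $N$. It is loose, and it is formally isotopic to $U$ because $\chi(N)=0$; see \cite{Mu} and \cite[Chapter 7]{CE}. Its chords are the interior critical points of $h$, with action $|h|$.

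We let $N$ come close to the cusp edge at one point. In coordinates $(s,w)\in\RR_{\ge0}\times\RR^{n-1}$ there, take
\[h=s^{3/2}-G(s-|w|^2),\]
where $G$ vanishes on $(-\infty,s_0]$ and is convex and steeply increasing afterwards. In this region $h$ has a single critical point $c$. It lies on the axis $w=0$ and has Morse index one, so $|c|=1$. Its critical value is positive and tends to zero with $s_0$, while the other critical values can be kept away from zero. Thus $c$ is the shortest chord for small $s_0$.

We compute $\partial c$ using gradient flow trees \cite{Ek1}. There are only two sheets and no shorter chords, so a tree with positive puncture at $c$ is a descending flow line of $h$ that stays in $\{h>0\}$ until it ends on the cusp edge. Of the two descending flow lines, one reaches the cusp edge and the other runs into $N$. Hence $\partial c=1$.
\end{proof}

We fix this sphere $K$ for the rest of the section.

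\begin{lem}\label{lem:nonzero}
For small $\eta$, every augmentation $\ve$ of $K^{(2)}$ with values in a field satisfies $\ve(y)\ne0$.
\end{lem}

\begin{proof}
For reasons of action, a word in $\partial c^{11}$ involves only $x$, $y$ and at most one of $c^{12},c^{21},c^{22}$. Since $x$ and $y$ have type $12$, the only composable words are $1$, $xc^{21}$ and $yc^{21}$. The empty word counts discs with boundary on $K_1$ alone, so its coefficient is $1$ by Lemma \ref{lem:loose}. As $|x|\ne0$, we get
\[0=\ve(\partial c^{11})=1+\kappa\,\ve(y)\,\ve(c^{21})\]
for some $\kappa\in\FF$.
\end{proof}

\subsection{The spheres and the concordance}\label{sec:constr}
We use the following special case of Lazarev's h-principle \cite[Theorem 1.9]{La}: \emph{if $n\ge2$ and a loose Legendrian is formally isotopic to a Legendrian $\Lambda$, then there is a regular concordance from it to $\Lambda$.} Let $C$ be a regular concordance from $K$ to $U$.

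By \cite[Section 2]{EGL}, the Weinstein structure tangent to $C$ can be arranged so that one first attaches the handles of a Morse function on $C$, and then handles disjoint from $C$. Since $C$ is a cylinder, that Morse function can be deformed to one without critical points, which cancels the first group of handles. The Liouville field then has no zeros on $C$. Its flow identifies a neighbourhood of $K$ with a neighbourhood of $U$ by a contactomorphism. The trace of any closed Legendrian in this neighbourhood is tangent to the Liouville field, and is therefore a regular concordance. (For $n=1$ this is Breen's argument \cite[Theorem 1.11]{Br}.)

Inside this neighbourhood of $U$, join the two components of $U^{(2)}$ by an ambient $0$-surgery along a generic isotropic arc. We choose the framings so that the Maslov potential of $U^{(2)}$ extends over the handle, which is possible for $n\ge2$ by \cite[Sections 4.1 and 4.5]{DR}. Let $\Lambda_+$ be the resulting sphere, and let $\Lambda_-$ be the corresponding sphere near $K$.

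The identification of neighbourhoods takes a small positive push-off of $U$ to a small positive push-off of $K$. So, up to isotopy, $\Lambda_-$ is obtained from $K^{(2)}$ by a $0$-surgery over which the potential extends.

Part (2) of Theorem \ref{thm:high} now holds by construction. Part (1) follows from Lemma \ref{lem:fill}. The filling $L$ of $\Lambda_-$ obtained in this way is $S^n\times[0,1]$ with a $1$-handle attached, so $H^1(L;\FF)\cong\FF$.

The unknot has a single chord $a$, of degree $n$. By \eqref{eq:deg} and Theorem \ref{thm:DR}, the chords of $\Lambda_+$ and their degrees are
\begin{equation}\label{eq:chords}
\begin{array}{c|c|c|c}
y & a^{21},\ c_S & x,\ a^{11},\ a^{22} & a^{12}\\ \hline
0 & n-1 & n & n+1
\end{array}
\end{equation}
Thus $y$ is the only chord of non-positive degree. There are no non-trivial homotopies, and $\ve\mapsto\ve(y)$ identifies $\cX_{\Lambda_+}(R)$ with the set of common zeros in $R$ of the polynomials $\partial b\in\FF[y]$, where $|b|=1$.

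\subsection{The Maslov class of a cobordism}

\begin{lem}\label{lem:betti}
Every exact filling $L'$ of $\Lambda_+$ satisfies $\dim H_*(L';\FF)\le3$.
\end{lem}

\begin{proof}
Let $\ve=\ve_{L'}$, which need not be $\ZZ$-graded. Let $\ve_0$ agree with $\ve$ on $y$ and vanish on all other chords. By \eqref{eq:chords}, $\ve_0$ is a graded augmentation. The differential linearised at $\ve$ equals the one linearised at $\ve_0$, plus terms that lower the degree by at least two. Filtering by degree gives $\dim LCH^\ve_*\le\dim LCH^{\ve_0}_*$.

The homology $LCH^{\ve_0}_*$ is concentrated in degrees $0$, $n-1$, $n$ and $n+1$, and it has dimension at most one in degree $0$. Apply \eqref{eq:dual} with $k=n-1,n,n+1$. The dimensions in these degrees are at most $1$, $1$ and $0$, respectively. The claim follows from \eqref{eq:seidel}.
\end{proof}

\begin{lem}\label{lem:maslov}
Every decomposable cobordism $\Sigma$ from $\Lambda_-$ to $\Lambda_+$ has vanishing Maslov class.
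\end{lem}

\begin{proof}
Each component of $\Sigma$ reaches the positive end, so $\Sigma$ is connected. Consider the filling $L'=L\cup\Sigma$ of $\Lambda_+$. Since $H^1(S^n;\FF)=0$, we have
\[H^1(L';\FF)\cong H^1(L;\FF)\oplus H^1(\Sigma;\FF).\]
If $H^1(\Sigma;\FF)\ne0$, then $b_1(L')\ge2$. The boundary of $L'$ is a sphere, so Poincar\'e duality gives $b_n(L')\ge2$ as well, contradicting Lemma \ref{lem:betti}. Hence $H^1(\Sigma;\FF)=0$, and so $H^1(\Sigma;\ZZ)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}
It remains to prove (3). Suppose that there is a decomposable cobordism from $\Lambda_-$ to $\Lambda_+$. By Lemma \ref{lem:maslov} it carries a Maslov potential. Precomposing with the $0$-surgery from $K^{(2)}$ to $\Lambda_-$, we obtain
\[\varphi\colon\cX_{K^{(2)}}\to\cX_{\Lambda_+}\]
as in Proposition \ref{prop:closed}.

Let $\ve$ be an augmentation of $K^{(2)}$ to $\FF$, given by Lemma \ref{lem:fill}. Then $\ve(y)=1$ by Lemma \ref{lem:nonzero}. For a chord $b$ of type $ij$, put
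\[\ve_s(b)=s^{j-i}\ve(b)\in\FF[s^{\pm1}].\]
By composability $\ve_s$ is an augmentation, and $\ve_s(y)=s$. Let $g\in\FF[s^{\pm1}]$ be the value of $\varphi(\ve_s)$ on the chord $y$ of $\Lambda_+$. This value determines $\varphi(\ve_s)$.

Distinct specialisations of $s$ in $\overline{\FF}^{\times}$ give distinct classes, because $y$ is a cycle. As $\varphi$ is injective, $g$ is not constant. Hence $t\mapsto g$ embeds $\FF[t]$ into $\FF[s^{\pm1}]$.

The polynomials defining $\cX_{\Lambda_+}$ vanish at $g$, so they are zero. Thus $y\mapsto t$ defines a class $\alpha\in\cX_{\Lambda_+}(\FF[t])$, which becomes $\varphi(\ve_s)$ over $\FF[s^{\pm1}]$. By Proposition \ref{prop:closed}(2), $\alpha=\varphi(\beta)$ for some $\beta\in\cX_{K^{(2)}}(\FF[t])$. By Proposition \ref{prop:closed}(1), $\beta$ becomes $\ve_s$ over $\FF[s^{\pm1}]$.

The polynomial $p=\beta(y)\in\FF[t]$ therefore satisfies $p(g(s))=s$. It is not constant, so it has a root in $\overline{\FF}$. Specialising $\beta$ at this root gives an augmentation of $K^{(2)}$ that vanishes on $y$. This contradicts Lemma \ref{lem:nonzero}. \qed

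\section{Whitehead doubles}

In this section $n=1$, and $K$ is a knot of rotation number zero whose chords have distinct actions.

\subsection{The algebra of the Whitehead double}
The front of the Whitehead pattern consists of two parallel strands running around the circle, cut at one place. There the two left ends are joined by a right cusp and the two right ends by a left cusp, and the cusps overlap in two crossings.

The resolution of \cite{NT} gives a Lagrangian diagram with five crossings. In order along the circle they are: $y$, at the minimal height difference of the strands; the two front crossings $u$ and $v$; the crossing $e$ of the loop at the right cusp; and $x$, at the maximal height difference. Their degrees are
\[|y|=|u|=|v|=0,\qquad |e|=|x|=1.\]
There are five bounded regions. Writing a chord for its action, their areas are as follows.
\[
\begin{array}{lll}
R_1 & \text{from $y$ to the clasp} & u+v-y\\
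R_2 & \text{the overlap of the two cusps} & e-u-v\\
R_3 & \text{the loop} & e\\
R_4 & \text{from the clasp to $x$} & x+u+v-2e\\
R_5 & \text{the band from $x$ round to $y$} & x-y
\end{array}
\]
We place all five crossings over a short arc, and take the satellite to be very thin. Outside that arc, the diagram of $\Wh(K)$ is then the diagram of $K^{(2)}$. So $\cA=\cA(\Wh(K))$ is generated by five short chords and by the chords $a^{ij}$.

\begin{lem}\label{lem:diff}
We have $\partial y=\partial u=\partial v=0$ and, up to the order of $u$ and $v$,
\[\partial e=1+y+uv,\qquad \partial x=1+y+vu.\]
For every chord $a$ of $K$ we have
\[\partial a^{11}=ya^{21}+w,\qquad \partial a^{12}=ya^{22}+a^{11}y+w',\]
where $w$ and $w'$ involve only short chords and chords $b^{ij}$ with $\ell(b)<\ell(a)$.
\end{lem}

\begin{proof}
A disc with positive corner at a short chord has small area, so it is a disc for the pattern. The first claim holds for degree reasons. The discs for $e$ are $R_3$, $R_1+R_2$ and $R_2$. The discs for $x$ are $R_2+R_3+R_4$, $R_5$ and $2R_2+R_4$.

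A disc with positive corner at $a^{ij}$ and a negative corner at some $a^{i'j'}$ also has small area. It lies in the band $R_5$ and cannot pass through $x$ or $y$ into the clasp. These discs are therefore the same as for $K^{(2)}$, and by \eqref{eq:copy} they contribute $YA+AY$.
\end{proof}

\begin{lem}\label{lem:unit}
For every ring $R$, the map $\alpha\mapsto(\alpha(u),\alpha(v))$ is a bijection
\[\{\alpha\in\cX_{\Wh(K)}(R):\alpha(y)\in R^\times\}\longrightarrow\{(u,v)\in R^2:1+uv\in R^\times\}.\]
\end{lem}

\begin{proof}
Augmentations with $\alpha(y)$ invertible, and homotopies between them, extend uniquely to $\cA[y^{-1}]$. In this algebra, by Lemma \ref{lem:diff} and induction on $\ell(a)$, we may replace the generators $a^{21}$ and $a^{22}$ by $\partial a^{11}$ and $\partial a^{12}$. So $\cA[y^{-1}]$ is obtained from the localised algebra of short chords by freely adjoining pairs $(p,\partial p)$. Such pairs do not change the homotopy classes of augmentations. The short chords have non-negative degrees, and their differentials impose only the equation $y=1+uv$.
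\end{proof}

\begin{lem}\label{lem:pinch}
The quotient $\cA/\langle u-1\rangle$ is stable tame isomorphic to $\cA(K^{(2)})$, by an isomorphism taking $y$ to $y+\kappa$ for some $\kappa\in\FF$. In particular, $\cX_{K^{(2)}}$ is identified with the subfunctor $\{u=1\}$ of $\cX_{\Wh(K)}$.
\end{lem}

\begin{proof}
Choose actions with
\[\ell(u)<\ell(y)<\ell(v),\qquad \ell(e)>\ell(u)+\ell(v),\qquad \ell(x)>2\ell(e).\]
All five areas stay positive as $\ell(u)\to0$. Hence $\Wh(K)$ is obtained by a $0$-surgery, with $c_S=u$, from the link $\Lambda_0$ whose diagram is the resolution at $u$ that merges $R_1$ and $R_4$. Theorem \ref{thm:DR} gives $\cA/\langle u-1\rangle\cong\cA(\Lambda_0)$. Since $y$ is the shortest chord of $\Lambda_0$, it is mapped to $y+\kappa$.

In $\Lambda_0$ the region $R_2$ is a bigon with corners $e$ and $v$. Removing it by a Reidemeister II move gives $K^{(2)}$. The associated stable tame isomorphism \cite{Ch} fixes the chords shorter than $v$. The last statement follows as in the proof of Proposition \ref{prop:closed}.
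\end{proof}

\subsection{The trefoil}
The standard diagram of $T$ has no chords of negative degree, and the usual computation of its differential gives $\cX_T(R)=\operatorname{Hom}(\cO,R)$ with
\[\cO=\FF[b_1,b_2,b_3]/(1+b_1+b_3+b_1b_2b_3).\]
This is the coordinate ring of a geometrically irreducible surface, with function field $\KK=\FF(b_1,b_3)$.

\begin{lem}\label{lem:units}
The only unit of $\cO$ is $1$.
\end{lem}

\begin{proof}
Inverting $b_1$ and $b_3$ gives $\FF[b_1^{\pm1},b_3^{\pm1}]$, so a unit has the form $b_1^ib_3^j$. The surface contains the line $b_1=0$, $b_3=1$, which forces $i=0$. By symmetry $j=0$.
\end{proof}

\subsection{A splitting lemma}

\begin{lem}\label{lem:split}
Let $\ve$ be an augmentation of a two-component link in $\RR^3$ with values in a field. If $LCH^\ve_{-1}=0$ and $\dim LCH^\ve_1=2$, then $\ve$ is homotopic to an augmentation that vanishes on all mixed chords.
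\end{lem}

\begin{proof}
Order the chords by action. Let $b_0$ be the first mixed chord with $\ve(b_0)\ne0$. We construct a homotopic augmentation $\ve'$ that vanishes on all mixed chords $b\le b_0$. The hypotheses are homotopy invariant, so the lemma then follows by iteration.

In \eqref{eq:dual1} the map $LCH_1^\ve\to\Bbbk^2$ is an isomorphism, so $\delta(1,0)=0$. Thus there is an $(\ve,\ve)$-derivation $H$, supported in degree $-1$, with $H(\partial b)=\ve(b)$ for all mixed chords $b$. Let $H'$ agree with $H$ on mixed chords and vanish on pure chords. Let $\ve'=\ve+H'\circ\partial$ be the augmentation that it defines.

We show by induction on $b\le b_0$ that $\ve'(b)=\ve(b)$ if $b$ is pure and $\ve'(b)=0$ if $b$ is mixed. Both $\ve$ and $\ve'$ vanish on the mixed letters of $\partial b$. So a word of $\partial b$ contributes to $H'(\partial b)$ only if it has exactly one mixed letter, and then $H'$ must be applied to that letter. If $b$ is pure, composability excludes such words, and $\ve'(b)=\ve(b)$. If $b$ is mixed, every word has a mixed letter, and the same reasoning applies to $H(\partial b)$. Hence $H'(\partial b)=H(\partial b)=\ve(b)$, and $\ve'(b)=0$.
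\end{proof}

\subsection{Proof of Theorem \ref{thm:knot}}
Suppose that $\Sigma$ is a decomposable concordance from $T$ to $\Wh(K)$. Its Maslov class vanishes because $T$ has rotation number zero. We thus have $\varphi\colon\cX_T\to\cX_{\Wh(K)}$ as in Proposition \ref{prop:closed}.

Evaluate the image of the universal point $\mathrm{id}\in\cX_T(\cO)$ on the cycles $u,v,y$. This gives elements $u_\cO,v_\cO,y_\cO\in\cO$ with $y_\cO=1+u_\cO v_\cO$. Let $\xi\in\cX_T(\KK)$ be the generic point.

\medskip
{\bf Case $y_\cO\ne0$:}
By Lemma \ref{lem:unit} and the injectivity of $\varphi$, the map $(u_\cO,v_\cO)$ is injective on the $\overline{\FF}$-points of the surface $\{y_\cO\ne0\}$. So $u_\cO$ and $v_\cO$ are algebraically independent, and
\[S=\FF[u,v,(1+uv)^{-1}]\]
embeds into $\KK$. The tautological class in $\cX_{\Wh(K)}(S)$ given by Lemma \ref{lem:unit} becomes $\varphi(\xi)$ over $\KK$. By Proposition \ref{prop:closed}(2), it lies in the image of $\varphi$. By naturality, \emph{every class with $y$ invertible, over any ring, lies in the image of $\varphi$.}

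Let $\ve_1,\ve_2$ be non-homotopic augmentations of $K$ with values in a field $\Bbbk$. By \eqref{eq:copy}, the assignments
\[A\mapsto\ve_i(a)\,I,\qquad x\mapsto0,\qquad y\mapsto t\]
define augmentations $\rho_i$ of $K^{(2)}$ with values in $\Bbbk[t]$. By Lemma \ref{lem:pinch} they give classes $\alpha_i\in\cX_{\Wh(K)}(\Bbbk[t])$ with $u=1$ and $y=t+\kappa$.

Over $\Bbbk(t)$ the element $y$ is invertible. There the two classes coincide by Lemma \ref{lem:unit}, and they lie in the image of $\varphi$. Proposition \ref{prop:closed} now gives $\alpha_i=\varphi(\xi_i)$, for points $\xi_i\in\cX_T(\Bbbk[t])$ that agree over $\Bbbk(t)$. These points are ring homomorphisms $\cO\to\Bbbk[t]$, so $\xi_1=\xi_2$. Therefore $\rho_1$ and $\rho_2$ are homotopic.

Set $t=0$. Both augmentations then vanish on mixed chords. The words of $\partial a^{11}$ are those of $\partial a$, together with words having at least two mixed letters. Restricting a homotopy to the chords $a^{11}$ thus gives a homotopy between $\ve_1$ and $\ve_2$, which is a contradiction.

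\medskip
{\bf Case $y_\cO=0$:}
Now $u_\cO v_\cO=1$, so $u_\cO=1$ by Lemma \ref{lem:units}. By Lemma \ref{lem:pinch}, $\varphi$ factors through an injective natural transformation $\varphi'\colon\cX_T\to\cX_{K^{(2)}}$. Let $\ve$ be any representative of $\varphi'(\xi)$. We compute its linearised homology in two ways.

First we show that
\begin{equation}\label{eq:der}
\operatorname{Der}(\KK)\to LCH^0_\ve(K^{(2)}),\qquad D\mapsto[D\circ\ve],
\end{equation}
is injective. A derivation $D$ defines a ring homomorphism $f\mapsto f+\theta Df$ from $\KK$ to $\KK[\theta]/(\theta^2)$. It takes $\xi$ to a point $\xi_D$, and $\varphi'(\xi_D)$ is represented by $\ve+\theta D\ve$. If the cocycle $D\circ\ve$ is the coboundary of $H$, then $\theta H$ is a homotopy from $\ve+\theta D\ve$ to $\ve$. Injectivity of $\varphi'$ gives $\xi_D=\xi_0$, that is, $D=0$. As $\operatorname{Der}(\KK)$ is two-dimensional, $\dim LCH_0^\ve(K^{(2)})\ge2$.

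Let $L$ be a genus one filling of $T$. Then $\varphi(\ve_L)$ is induced by the genus one filling $L\cup\Sigma$. By \eqref{eq:seidel}, its linearised homology has dimension $2$ in degree $0$, dimension $1$ in degree $1$, and is zero otherwise. By semicontinuity over $\operatorname{Spec}\cO$, these numbers are upper bounds at $\varphi(\xi)$.

The linearised complex of $\cA/\langle u-1\rangle$ is the quotient of that of $\cA$ by the cycle $u$. At $\varphi(\xi)$ we get an exact sequence
\[0\to LCH_1(\cA)\to LCH^\ve_1(K^{(2)})\to\KK\to LCH_0(\cA)\to LCH^\ve_0(K^{(2)})\to0,\]
and isomorphisms in all other degrees. The dimension bounds force the last surjection to be an isomorphism. Also $LCH_1(\cA)\ne0$ by \eqref{eq:dual1}. Consequently,
\begin{equation}\label{eq:four}
\dim LCH^\ve_k(K^{(2)})=\begin{cases}2,&k=0,1,\\0,&\text{otherwise.}\end{cases}
\end{equation}

By Lemma \ref{lem:split}, we may now choose $\ve$ to vanish on all mixed chords. The linearised complex then splits by type as $C^{11}\oplus C^{22}\oplus C^{12}\oplus C^{21}$. We have three lower bounds.
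\begin{itemize}
\item Each $C^{ii}$ is a linearised complex of $K$, so it has non-zero homology in degree $1$ by \eqref{eq:dual1}.
\item The cochains $D\circ\ve$ vanish on mixed chords. By \eqref{eq:der}, the homology of $C^{11}\oplus C^{22}$ has dimension at least two in degree $0$.
\item By \eqref{eq:deg}, $C^{21}$ has Euler characteristic $-\sum_a(-1)^{|a|}=-\tb(K)$. This is odd, since $K$ has rotation number zero. So $C^{21}$ has non-zero homology.
\end{itemize}
The total dimension is therefore at least five, contradicting \eqref{eq:four}. \qed

\end{document}
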